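# Light-cone SLE on Liouville quantum gravity: the bubbles determine the surface, and the exact boundary length law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kavvadias and Miller showed that a light-cone SLE$_\kappa(\rho)$ cuts a quantum wedge into a Poisson sequence of quantum disks, and that its boundary length process is stable. They identified this process only for $\rho=\kappa-4$. We prove, throughout the light cone regime, that the disks determine the curve-decorated surface, and we compute the law of the boundary length process. The reconstruction rests on a new regularity theorem: the curve has finite $p$-variation for some $p<2$.

## 1. Introduction

Throughout,
$$\kappa\in(0,4),\qquad \max(\kappa/2-4,\,-2-\kappa/2)<\rho<-2. \tag{1}$$
Put
$$\gamma=\sqrt\kappa,\qquad b=\gamma/2,\qquad Q=b+1/b,\qquad \alpha=1-2(\rho+2)/\kappa .$$
Then (1) says that $1<\alpha<\min(2,4/\kappa)$. It also implies $\rho>-3$.

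Let $(\mathbb H,h,0,\infty)$ be a $\gamma$-quantum wedge of weight $\rho+4$, in the circle average embedding. Let $\eta$ be an independent SLE$_\kappa(\rho)$ from $0$ to $\infty$ with force point $0_+$. The components of $\mathbb H\setminus\eta$ are called *bubbles*. Each is a quantum surface $\mathcal D_u$, marked by its opening and closing points and labelled by the quantum natural time $u$ at which it is cut off. Write $\mathcal B=\{(u,\mathcal D_u)\}$. Let $(L_u,R_u)$ be the change in the left and right boundary lengths by time $u$.

### Previous results

Miller and Sheffield [MS] proved that $\eta$ is continuous and transient, and Miller [Mi] computed its dimension. To my knowledge, the best result on the pair $(h,\eta)$ is that of Kavvadias and Miller [KM, Theorems 1.1 and 1.3]: $\mathcal B$ is a Poisson process of quantum disks, and $(L,R)$ is an $\alpha$-stable Lévy process.

Compared with the mating-of-trees theorems of [DMS], this leaves two gaps.

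* **Reconstruction.** The mating described in [KM, §1.3] is topological. It is not shown there that the pieces determine the conformal structure. For ordinary non-simple SLE, uniqueness of the welding is treated in [DMS, MMQ, KMS]. Those papers do not treat the light cone.
* **The law.** The jump law of $(L,R)$ is made explicit in [KM] only for $\rho=\kappa-4$, $\kappa\in(4/3,2)$. There each jump is split uniformly between the two coordinates.

### New results

We close both gaps for all parameters in (1).

**Theorem 1 (reconstruction).**

(a) The pair $(h,\eta)$ is almost surely a measurable function of $\mathcal B$. Equivalently, it is determined by $(L,R)$ together with the quantum disk attached to each jump.

(b) Almost surely, the following holds. If $\varphi$ is a homeomorphism of $\overline{\mathbb H}$ that is conformal on $\mathbb H\setminus\eta$, and $\varphi\circ\eta$ has locally finite $2$-variation, then $\varphi$ is a Möbius map.

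Let $S=S_b$ be the double sine function (see §2), and set
$$G(a)=\frac{\Gamma(1+a)}{S(b+ba)} .$$
Quantum natural time is defined up to a constant factor. We fix it by $\mathbb E e^{-\lambda L_1}=e^{\lambda^\alpha}$.

**Theorem 2 (exact law).**

(a) For $\lambda,\mu>0$ we have $\mathbb E e^{-\lambda L_u+\mu R_u}=e^{u\Psi(\lambda,\mu)}$, where
$$\Psi(\lambda,\mu)=(\lambda\mu)^{\alpha/2}\left|S\Big(\frac{Q+\alpha b}{2}+\frac{i\log(\lambda/\mu)}{2\pi b}\Big)\right|^2 .$$

(b) The Lévy measure of $(L,-R)$ on $(0,\infty)^2$ has density
$$\frac{(\ell r)^{-1-\alpha/2}}{2\pi\,\Gamma(-\alpha)\,G(0)\,G(\alpha)}\int_{\mathbb R}\big|G(\tfrac\alpha2+ik)\big|^2\,(\ell/r)^{ik}\,dk .$$

(c) For $\lambda,\mu>0$, the ratio of the intensities of upward and downward jumps of $\lambda L+\mu R$ is $(\lambda/\mu)^{4/\kappa}$. Consequently the law of $(L,R)$ determines $(\kappa,\rho)$, and the jumps split uniformly if and only if $\rho=\kappa-4$.

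**Theorem 3 (regularity).** There is $p=p(\kappa,\rho)<2$ such that, almost surely, $\eta$ has finite $p$-variation on bounded time intervals. It is also locally Hölder continuous in capacity time.

### Methods and credit

The main result is Theorem 1. Given two configurations with the same bubbles, we match their bubbles conformally. Theorem 3 and the Cauchy–Schwarz inequality show that the resulting map is absolutely continuous on almost every line, and hence conformal everywhere.

Absolute continuity on lines is the classical route to removability [JS] and is also used in [MMQ]. Pairing two variation bounds is the idea behind Young integration. For ordinary SLE, finite $p$-variation is due to Werness [We] and Friz–Tran [FT], and Yuan [Y] studied regularity through the forward flow. The martingale in §3 is the usual SLE/GFF martingale; see [Sh, SW].

Theorem 2(a) follows quickly by combining [KM] with the reflection coefficient of Remy and Zhu [RZ]. Parts (b) and (c) come from inverting it. Explicit joint length densities for disks of weights $2$ and $\gamma^2/2$ are in [AHS1].

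## 2. Results used

### The curve

Let $B$ be a Brownian motion and let $\delta=2-\alpha\in(0,1)$. The driving pair $(W,V)$ is given by $X_0=0$ and
$$d(X^2)=\kappa\delta\,dt+2\sqrt\kappa X\,dB,\qquad V=\tfrac{2}{\rho+2}(X-\sqrt\kappa B),\qquad W=V-X, \tag{2}$$
with $X\ge0$. This is the principal value definition of [MS, KM]. On $\{X>0\}$,
$$dX=\sqrt\kappa\,dB+(\rho+2)X^{-1}dt,\qquad dV=2X^{-1}dt .$$
The zero set of $X$ is perfect and Lebesgue null. The processes $B$ and $X$, hence also $W$, are locally Hölder of every order below $1/2$.

Let $g_t:H_t\to\mathbb H$ be the Loewner maps, and put $f_t(w)=g_t^{-1}(w+W_t)$.

**(S1)** [MS, Theorem 1.1]. The chain is generated by a continuous curve $\eta$ with $\eta(t)\to\infty$. Hence $f_t$ extends continuously to $\overline{\mathbb H}$, and $f_t(0)=\eta(t)$.

**(S2)** [MS, §3; KM, §§1.2, 3.2]. If $(s,t)$ is an excursion interval of $X$, then $f_s^{-1}\circ\eta$ traces on it a simple crosscut of $\mathbb H$, from $0$ to a positive real point. The image under $f_s$ of the Jordan domain cut off is a bubble, and every bubble arises in this way. During an excursion the curve is locally absolutely continuous with respect to SLE$_\kappa$.

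### The results of Kavvadias and Miller

Let $q_u$ be the capacity time corresponding to natural time $u$. The function $q$ is right-continuous, strictly increasing and unbounded, with $q_0=0$. Its jump intervals $(q_{u-},q_u)$ are the excursion intervals of $X$. Let $\ell_u$ be the quantum length of the side of $\mathcal D_u$ drawn during the excursion, and $r_u$ that of the other side.

The following is from [KM, Theorems 1.1 and 1.3, Definition 2.5, §4.4].

**(K1)** $\mathcal B$ is Poisson, with intensity a constant times $du\otimes\mathcal M_2^{\rm disk}(\kappa-2-\rho)$, where $\mathcal M_2^{\rm disk}$ is the two-pointed quantum disk measure of [AHS1].

**(K2)** For each fixed $u$, the curve-decorated surface remaining at time $q_u$ has the law of the original one. In particular, the Loewner chain restarted at $q_u$ is generated by a continuous curve.

**(K3)** The càdlàg version of $(L,R)$ is a strictly $\alpha$-stable Lévy process. It jumps exactly at the labels $u$ of the bubbles, by $(\ell_u,-r_u)$.

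We always use this version. Since $1<\alpha<2$, it is the compensated sum of its jumps, so it is a function of $\mathcal B$.

### Special functions

The function $S$ is meromorphic, with poles at $-mb-n/b$ and zeros at $Q+mb+n/b$ for integers $m,n\ge0$. It is real on $\mathbb R$ and satisfies
$$S(z)S(Q-z)=1,\qquad S(z+1/b)=2\sin(\pi z/b)\,S(z), \tag{3}$$
as well as $|S(x+iy)|\sim e^{\pi(x-Q/2)|y|}$ as $|y|\to\infty$. For $0<A<Q/2$ and real $|\omega|<Q/2-A$, the hyperbolic beta integral [FKV, PT] reads
$$\int_{\mathbb R}|S(A+iy)|^2e^{2\pi\omega y}\,dy=S(2A)\,S(\tfrac Q2-A+\omega)\,S(\tfrac Q2-A-\omega). \tag{4}$$

The disk in (K1) has insertion parameter $\beta=Q-\alpha b$. By its definition, its two boundary lengths are $(t\ell_0,tr_0)$. Here $t$ has measure $t^{-1-\alpha}dt$, and $(\ell_0,r_0)$ is an independent pair of positive random variables.

**(RZ)** [RZ, Theorem 1.8; AHS2, §3.1]. If $\beta\in(b,Q)$, there is $C\in(0,\infty)$ such that for all $\lambda,\mu>0$,
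$$\mathbb E(\lambda\ell_0+\mu r_0)^\alpha=C(\lambda\mu)^{\alpha/2}\Big|S\Big(\frac\beta2+\frac{i\log(\lambda/\mu)}{2\pi b}\Big)\Big|^{-2}.$$

The condition $\beta\in(b,Q)$ means $0<\alpha<4/\kappa$, so it holds under (1).

## 3. Proof of Theorem 3

Fix $z\in\mathbb H$. Before its swallowing time $T_z$, put
$$Z=g_t(z)-W_t,\qquad \hat Z=g_t(z)-V_t,\qquad Y=\operatorname{Im}Z,\qquad \Upsilon=Y/|g_t'(z)|,$$
and let $\theta=\arg Z$, $\hat\theta=\arg\hat Z$. The Loewner equation gives
$$\partial_t\log g_t'=-2Z^{-2},\qquad \partial_t\log Y=-2|Z|^{-2},\qquad \partial_t\log\Upsilon=-4Y^2|Z|^{-4}. \tag{5}$$
Define
$$\Upsilon_*(z)=\inf_{t<T_z}\Upsilon_t,\qquad y_*(z)=\inf\{Y_t:\ t<T_z,\ |\operatorname{Re}Z_t|\le Y_t\},$$
with $\inf\emptyset=\infty$.

The pair $(Z,X)$ is strong Markov and satisfies Brownian scaling. In the next two lemmas we allow any $X_0\ge0$, with $W_0=0$, $V_0=X_0$ and increments as in (2).

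**Lemma 3.1.** The process $m=\log Z+\frac\rho2\log\hat Z+(1-\frac\kappa4)\log g_t'(z)$ satisfies $dm=\sqrt\kappa\,Z^{-1}dB$.

*Proof.* Although $X$ is not a semimartingale, $\Xi=(2Z+\rho\hat Z)/(\rho+2)$ is one, because $d(2W+\rho V)=-2\sqrt\kappa\,dB$. We have $\log Z+\frac\rho2\log\hat Z=F(\Xi,X)$, where
$$F(\xi,x)=\log\Big(\xi+\frac{\rho x}{\rho+2}\Big)+\frac\rho2\log\Big(\xi-\frac{2x}{\rho+2}\Big).$$
This function is smooth on $\mathbb H\times\mathbb R$, and $\partial_xF(\xi,0)=0$.

Apply Itô's formula to $F(\Xi,X^\epsilon)$, where $X^\epsilon=(X^2+\epsilon)^{1/2}$ satisfies
$$dX^\epsilon=\sqrt\kappa\,\frac X{X^\epsilon}\,dB+\frac{\kappa}{2X^\epsilon}\Big(\delta-\frac{X^2}{(X^\epsilon)^2}\Big)dt .$$
The only singular factor, $1/X^\epsilon$, is multiplied by $\partial_xF=O(X^\epsilon)$. After localization we may therefore let $\epsilon\to0$ by dominated convergence.

Since the zero set of $X$ is null, it suffices to compute the limiting integrands on $\{X>0\}$. There
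$$d\log Z=\frac{\sqrt\kappa}{Z}dB+\Big(\frac{2-\kappa/2}{Z^2}+\frac{\rho}{XZ}\Big)dt,\qquad d\log\hat Z=-\frac{2}{XZ}dt .$$
With (5), all drift terms cancel. ∎

**Lemma 3.2.** For all small $c>0$ there is $C$ such that $\mathbb E\,\Upsilon_*^{-c}\le C(\operatorname{Im}z)^{-c}$ for every initial state.

*Proof.* Use the clock $s(t)=\int_0^tY^2|Z|^{-4}dt$, with terminal value $s_\infty$. By (5), $\Upsilon_*=e^{-4s_\infty}\operatorname{Im}z$. It suffices to find $s_0,p_0>0$ such that $\mathbb P(s_\infty\le s_0)\ge p_0$ from every state, since the strong Markov property then gives an exponential tail.

Put $U=\theta+\frac\rho2\hat\theta$ and $U_*=(1+\frac\rho2)\pi$. The imaginary part of Lemma 3.1 gives, for $s<s_\infty$,
$$dU=\sqrt\kappa\,dB'_s-(4-\kappa)\cot\theta\,ds, \tag{6}$$
where $B'$ is a Brownian motion, extended beyond $s_\infty$ if necessary. We describe three consecutive steps. Each takes bounded $s$-time and succeeds with probability bounded below.

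*Step 1: reach $\theta\in[2\pi/5,3\pi/5]$, or terminate.* Until this happens, the drift in (6) has constant sign and modulus at least $(4-\kappa)\cot(2\pi/5)$. Since $U$ is bounded, optional stopping bounds the expected $s$-time uniformly. Markov's inequality completes the step.

*Step 2: reach $U\le U_*-\pi/20$.* Restart and rescale so that $Y_0=1$. Fix a small $\epsilon>0$ and let $\tau=\inf\{t:X_t\ge\epsilon\}$. By (2),
$$\mathbb EB_\tau^2=\mathbb E\tau\le\epsilon^2/(\kappa\delta),\qquad 0\le X_\tau-X_0\le\epsilon .$$
So with probability at least $1/2$ we have $\tau=O(\epsilon^2)$ and $V_\tau-V_0=O(\epsilon)$, with constants depending only on $\kappa,\rho$.

Put $\tau'=\tau+\epsilon^2/8$. Independently, with positive probability depending only on $\epsilon$ and $\kappa$, the process $\sqrt\kappa(B_t-B_\tau)$ stays above $-\epsilon/4$ on $[\tau,\tau']$ and ends above $1/\epsilon$. Since $|\rho+2|<1$, $X$ then stays above $\epsilon/2$ on this interval. It follows that
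$$V_{\tau'}=V_0+O(\epsilon),\qquad W_{\tau'}\le-1/\epsilon+O(\epsilon).$$
The bound $|\partial_tg_t|\le2/Y$ gives $\tau'<T_z$, $g_{\tau'}=g_0+O(\epsilon^2)$ and $s(\tau')\le1$.

Thus at time $\tau'$ we have $\theta=O(\epsilon)$ and $\hat\theta\ge2\pi/5-O(\epsilon)$. Since $\rho>-3$, for small $\epsilon$ we get
$$U_*-U\ge\pi(1+3\rho/10)-O(\epsilon)\ge\pi/20 .$$

*Step 3: terminate.* We always have $\pi-\theta\ge U_*-U$. So while $U\le U_*-\pi/40$, the drift in (6) is at most $C_1=4\cot(\pi/40)$. Restart the clock. With fixed positive probability, $\sqrt\kappa B'_s+C_1s$ stays below $\pi/40$ on $[0,1]$ and ends below $-\pi$. On this event, $s_\infty>1$ would force $U<U_*-\pi=\rho\pi/2$ at clock time $1$. This is impossible because $\theta>0$ and $\hat\theta<\pi$. ∎

From now on $X_0=0$.

**Lemma 3.3.** There is $\epsilon\in(0,1)$ such that almost surely $(\Upsilon_*y_*)^{-\epsilon}$ is integrable on bounded subsets of $\mathbb H$.

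*Proof.* Put $\sigma=2+\rho/2-\kappa/4$, which is positive by (1). Let $a=2\sigma/\kappa$ and
$$N=e^{-a\operatorname{Re}m}\,Y^{a\sigma/2}.$$
By Lemma 3.1 and (5), the drift of $N$ is $a\sigma N[(\operatorname{Re}Z^{-1})^2-|Z|^{-2}]\le0$. So $N$ is a nonnegative local supermartingale, and $\mathbb P(\sup N>\lambda)\le N_0/\lambda$.

The initial value satisfies $N_0^{1/a}=|z|^{-1-\rho/2}(\operatorname{Im}z)^{\sigma/2}$. This is bounded on bounded sets because $\rho<-2$. Since $|\hat Z|\ge Y$,
$$N^{1/a}\ge\sin\theta\;\Upsilon^{1-\kappa/4}\,Y^{-\sigma/2}.$$
Hence
$$y_*^{-\sigma/2}\le\sqrt2\,(\sup N)^{1/a}\,\Upsilon_*^{-(1-\kappa/4)}.$$
For small $\epsilon$, Lemma 3.2 and Cauchy–Schwarz give $\mathbb E(\Upsilon_*y_*)^{-\epsilon}\le C_K(\operatorname{Im}z)^{-1/2}$ for $|z|\le K$. Integrate in $z$. ∎

**Proof of Theorem 3.** By scaling it suffices to work on $[0,1]$. Take $\epsilon$ from Lemma 3.3 and put $p=2-\epsilon$. With $\mathcal C=\{w:|\operatorname{Re}w|\le\operatorname{Im}w\le1\}$, set
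$$\mathcal J=\int_0^1\!\!\int_{\mathcal C}\big(\operatorname{Im}w\,|f_t'(w)|\big)^p(\operatorname{Im}w)^{-4-\epsilon}\,d^2w\,dt .$$
Substitute $z=f_t(w)$, so that $d^2w=Y^2\Upsilon^{-2}d^2z$. These points $z$ lie in a bounded set $\{|z|\le K\}$, with $K$ random. When $Z\in\mathcal C$, (5) gives $Y^{-2}\le-\partial_t\log\Upsilon$. Therefore
$$\mathcal J=\int d^2z\int_0^{1\wedge T_z}(\Upsilon Y)^{-\epsilon}\,Y^{-2}\,1_{\{Z\in\mathcal C\}}\,dt\le\frac1\epsilon\int_{|z|\le K}(\Upsilon_*y_*)^{-\epsilon}d^2z<\infty .$$

Let $\mathcal I_n$ be the partition of $[0,1]$ into $4^n$ equal intervals, and let $y_n=2^{-n}$. For $I\in\mathcal I_n$ put
$$\Omega_I=\bar I\times\{w:\ |\operatorname{Re}w|\le y_n/2\le\operatorname{Im}w\le y_n\},$$
$$d_I=\min_{\Omega_I}\operatorname{Im}w\,|f_t'(w)|,\qquad E_I=\{f_t(w):(t,w)\in\Omega_I\}.$$
The sets $\Omega_I$ have disjoint interiors and volume $y_n^4/2$. Hence
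$$\sum_{I\in\mathcal I_n}d_I^p\le2\mathcal J\,2^{-\epsilon n}. \tag{7}$$

Next we compare $\operatorname{diam}E_I$ with $d_I$. The inverse Loewner equation and Koebe's theorem give, at points of height $y$,
$$|\partial_tg_t^{-1}|\le2|(g_t^{-1})'|/y,\qquad \big|\partial_t\log|(g_t^{-1})'|\big|\le C/y^2 .$$
For every $\epsilon'>0$, the oscillation of $W$ on $I$ is at most $Cy_n2^{\epsilon'n}$. Between points of height comparable to $y_n$ at such a distance, Koebe's theorem bounds the ratio of derivatives by $C2^{c\epsilon'n}$, with $c$ universal. Together these bounds give $\operatorname{diam}E_I\le C2^{(c+1)\epsilon'n}d_I$. Taking $\epsilon'$ small and using (7), we obtain
$$\sum_{I\in\mathcal I_n}(\operatorname{diam}E_I)^p\le C2^{-\epsilon n/2}, \tag{8}$$
with a finite random $C$.

Let $\eta_n$ be the step function equal to $f_{t_I}(iy_n)$ on $I\in\mathcal I_n$, where $t_I$ is the left endpoint of $I$. By (S1) and (8), $\eta_n\to\eta$ pointwise.

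On each $I\in\mathcal I_n$, the function $\eta_{n+1}-\eta_n$ has four steps, each of modulus at most $\operatorname{diam}E_I$. A step function with values $a_j$ has $p$-variation norm at most $2(\sum|a_j|^p)^{1/p}$. So by (8), the $p$-variation norms of $\eta_{n+1}-\eta_n$ are summable, and $\eta$ has finite $p$-variation.

Finally, (8) gives $\|\eta-\eta_n\|_\infty\le C2^{-\epsilon n/(2p)}$, and the sets $E_I$ of adjacent intervals intersect. Hence $|\eta(t)-\eta(t')|\le C2^{-\epsilon n/(2p)}$ whenever $|t-t'|\le4^{-n}$. ∎

## 4. A deterministic extension lemma

We allow set-valued maps. This spares us from showing in advance that the matching of bubbles is continuous.

**Lemma 4.1.** Let $\zeta,\zeta':[0,T]\to\mathbb C$ be continuous paths. Suppose that $\zeta$ has finite $p$-variation for some $p<2$ and that $\zeta'$ has finite $2$-variation. Let $E=\zeta([0,T])$, let $D$ be open, and let $\varphi$ be holomorphic and injective on $D\setminus E$. Define
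$$\Phi(z)=\{\varphi(z)\}\quad(z\in D\setminus E),\qquad \Phi(z)=\zeta'(\zeta^{-1}(z))\quad(z\in D\cap E).$$
Assume that

1. every $\Phi(z)$ is connected;
2. for each compact $K\subset D$, the set $\{(z,w):z\in K,\ w\in\Phi(z)\}$ is compact.

Then $\varphi$ extends holomorphically to $D$.

*Proof.* Take partitions $\{I_j\}$ of $[0,T]$ with mesh tending to $0$. Since $p<2$, we have $\sum_j(\operatorname{diam}\zeta(I_j))^2\to0$. In particular $E$ has zero area.

Let $F(y)$ be the sum of $\operatorname{diam}\zeta'(I_j)$ over those $j$ for which $\zeta(I_j)$ meets the line $\mathbb R+iy$. Then
$$\int F(y)\,dy\le\Big(\sum_j(\operatorname{diam}\zeta(I_j))^2\Big)^{1/2}\Big(\sum_j(\operatorname{diam}\zeta'(I_j))^2\Big)^{1/2}\longrightarrow0 .$$
By Fatou's lemma, $\mathcal H^1(\Phi(\Lambda\cap E\cap D))=0$ for almost every horizontal line $\Lambda$.

Set $\varphi'=0$ on $E$. By injectivity, $\int_K|\varphi'|^2$ is the area of $\varphi(K\setminus E)$, which is finite by assumption 2. So for almost every $\Lambda$, the function $\varphi'$ is locally integrable on $\Lambda\cap D$, and $\Lambda\cap E$ is null.

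Fix a line with these properties, and a closed segment $J\subset\Lambda\cap D$. The graph of $\Phi$ over $J$ is compact and projects onto $J$ with connected fibres, so it is connected. Hence $\Phi(J)$ is connected, and
$$\operatorname{diam}\Phi(J)\le\mathcal H^1(\Phi(J))\le\int_J|\varphi'| .$$
Thus $\Phi$ is single-valued and locally absolutely continuous on $\Lambda\cap D$, with derivative $\varphi'$ almost everywhere.

The same argument applies to vertical lines. By Fubini, $\partial_x\varphi=\varphi'$ and $\partial_y\varphi=i\varphi'$ as distributions on $D$. Weyl's lemma finishes the proof. ∎

**Proof of Theorem 1(b).** Given a bounded open $D\subset\mathbb H$, choose $T$ so that $\eta$ avoids $D$ after time $T$. Apply Lemma 4.1 with $\zeta=\eta|_{[0,T]}$ and $\zeta'=\varphi\circ\zeta$, using Theorem 3. It follows that $\varphi$ is holomorphic on $\mathbb H$, hence Möbius. ∎

## 5. Proof of Theorem 1(a)

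### 5.1 Boundary points and their heights

A *left particle* is a maximal real solution of $\dot x=2/(x-W_t)$ with $x<W$. A *right particle* is one with $x>W$. The lifetime of a particle is either $[0,d)$, in which case we call it *original*, or $(s,d)$, in which case it is *born at $s$*.

The *position* $f_t(x(t)-W_t)\in\overline{\mathbb H}$ of a particle does not depend on $t$. Indeed, $g_{t'}\circ g_t^{-1}$ extends analytically across $x(t)$ and sends it to $x(t')$. Original particles have real positions.

A particle born at $s$ has position $\eta(s)$. To see this, let $t\downarrow s$. Then $x(t)-W_t\to0$, the map $f_s^{-1}\circ f_t$ tends uniformly to the identity, and $f_s$ is continuous at $0$.

Let $\nu_t$ be the quantum length of $\partial H_t$, transported by $g_t$ to $\mathbb R\setminus\{W_t\}$. We use these standard properties of quantum length [Sh, DMS].

* **(Q1)** The measure $\nu_t$ is locally finite and non-atomic, has full support, and has infinite mass near $\pm\infty$. The mass between two particles on the same side is constant while both are alive.
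* **(Q2)** For $t\in[q_{u-},q_u]$, the two sides of $\eta([q_{u-},t])$ have the same length $\ell_u(t)$. It increases strictly and continuously from $0$ to $\ell_u$.
* **(Q3)** Adding to $h$ a smooth function equal to $1$ near an arc multiplies the length of the arc by $e^{\gamma/2}$.

Property (Q1) holds for all $t$ simultaneously. Indeed, every particle either is alive at some $q_v$ with $v$ rational, where (K2) applies, or lies on the boundary of a bubble. Property (Q2) is the quantum zipper theorem for the SLE$_\kappa$-type arcs in (S2).

For a left particle $x$ alive at time $t$, choose an original left particle $x'\le x$ alive at $t$. Define the *height* of $x$ as
$$\nu_t([x'(t),x(t)])-\nu_0([x'(0),0)).$$
By (Q1), this depends on neither $x'$ nor $t$. Height is a bijection from the left particles alive at $t$ onto an interval $(-\infty,\mathsf L(t))$. Define the heights of right particles and $\mathsf R(t)$ symmetrically.

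By the definition of the boundary length process, almost surely $(\mathsf L,\mathsf R)(q_v)=(L_v,R_v)$ for all rational $v$. By (S2) and (Q2),
$$\begin{aligned}(\mathsf L,\mathsf R)(t)&=(\mathsf L,\mathsf R)(q_{u-})+(\ell_u(t),\ell_u(t)),\qquad q_{u-}\le t<q_u,\\ (\mathsf L,\mathsf R)(q_u)&=(\mathsf L,\mathsf R)(q_{u-})+(\ell_u,-r_u).\end{aligned} \tag{9}$$

**Lemma 5.1.** The lifetimes of the left particles of height $y$ are the components of $\{t:\mathsf L(t)>y\}$. In particular, $\mathsf L$ is lower semicontinuous. The same holds on the right.

*Proof.* Exactly one such particle is alive at $t$ if $\mathsf L(t)>y$, and none is alive otherwise. So the lifetimes partition this set into intervals that are relatively open in $[0,\infty)$. ∎

The next lemma rules out exceptional times at which the geometric lengths differ from the càdlàg process.

**Lemma 5.2.** Almost surely, for all $u>0$,
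$$(\mathsf L,\mathsf R)(q_u)=(L_u,R_u),\qquad(\mathsf L,\mathsf R)(q_{u-})=(L_{u-},R_{u-}).$$

*Proof.* We treat $L$; the proof for $R$ is the same. Approximating $u$ by rationals and using lower semicontinuity gives
$$\mathsf L(q_u)\le L_u,\qquad\mathsf L(q_{u-})\le L_{u-}. \tag{10}$$
With (9), this shows that $\mathsf L$ is locally bounded above.

Fix a rational $x<0$, and let $\tau$ be the death time of the original particle at $x$. It depends only on $\eta$. On $\{\tau<\infty\}$, put $w=\eta(\tau)\in(-\infty,x]$ and
$$\Delta=\limsup_{t\downarrow\tau}\mathsf L(t)-\mathsf L(\tau)\in[0,\infty).$$
By lower semicontinuity the $\limsup$ may be taken over rational $t$. We claim that $\Delta=0$ almost surely.

Condition on $\eta$. Choose smooth radial functions $\chi_n$ that equal $1$ near $0$, are supported in $B(0,|w|/2)$, and have Dirichlet energy tending to $0$. The function $\phi_n=\chi_n(\cdot-w)-\chi_n(\cdot+w)$ has mean zero on every semicircle about $0$. The lateral part of $h$ is that of a free-boundary GFF and is independent of the radial part. So, by the Cameron–Martin theorem, the law of $h+\phi_n$ tends to that of $h$ in total variation.

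The increment $\mathsf L(t)-\mathsf L(\tau)$ is the length of the left boundary arc gained between $\tau$ and $t$, minus that of the arc lost. Both arcs shrink to $w$ as $t\downarrow\tau$. By (Q3), $\Delta(h+\phi_n)=e^{\gamma/2}\Delta(h)$. Hence $\Delta$ and $e^{\gamma/2}\Delta$ have the same conditional law, which proves the claim.

By (S2), $X_\tau=0$. By the strong Markov property, no excursion starts at $\tau$. So $\tau=q_u$ for some $u$, and the claim and Lemma 5.1 give
$$L_u\le\mathsf L(\tau)\le-\nu_0([x,0)).$$
If $\mathsf L$ goes below $-\nu_0([x,0))$ by time $q_v$, then $\tau\le q_v$. These levels are dense in $(-\infty,0)$, so $\inf_{[0,v]}L\le\inf_{[0,q_v]}\mathsf L$. By (K2), almost surely
$$\inf_{[v,v']}L\le\inf_{[q_v,q_{v'}]}\mathsf L\qquad\text{for all rational }v<v' .$$
Letting $v\uparrow u$ and $v'\downarrow u$, we get
$$\min(L_{u-},L_u)\le\min(\mathsf L(q_{u-}),\mathsf L(q_u)).$$
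By (9) and (K3), the two nonnegative deficits in (10) are equal. The last inequality forces them to vanish. ∎

### 5.2 Matching two copies

Let $(h,\eta)$ and $(\tilde h,\tilde\eta)$ be conditionally independent copies given $\mathcal B$. It suffices to show that they are almost surely equal. They have the same process $(L,R)$.

Define $\psi(q_u)=\tilde q_u$, and define $\psi$ on each excursion interval by $\tilde\ell_u(\psi(t))=\ell_u(t)$. This is an increasing bijection of $[0,\infty)$, hence a homeomorphism. Put $\zeta=\tilde\eta\circ\psi$.

By Lemma 5.2 and (9), $(\tilde{\mathsf L},\tilde{\mathsf R})\circ\psi=(\mathsf L,\mathsf R)$. By Lemma 5.1, the particles of the two copies are therefore matched by side, height and lifetime. In particular:

> **(M)** A particle born at $s$ and its match have positions $\eta(s)$ and $\zeta(s)$.

Corresponding bubbles are the same marked quantum surface. The conformal maps realizing these identifications define a conformal bijection $\varphi:\mathbb H\setminus\eta\to\mathbb H\setminus\tilde\eta$, with
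$$h=\tilde h\circ\varphi+Q\log|\varphi'|\quad\text{on }\mathbb H\setminus\eta. \tag{11}$$
Set $\Phi(z)=\{\varphi(z)\}$ off $\eta$, and $\Phi(z)=\zeta(\eta^{-1}(z))$ on $\eta\cap\mathbb H$. We verify the two assumptions of Lemma 4.1.

**Compactness.** Let $\mathcal G_u$ be the closure of the graph of $\varphi$ on the bubble labelled $u$. By (S2), this bubble is $f_{q_{u-}}(J_u)$ for a Jordan domain $J_u$, and likewise in the second copy. The induced map $J_u\to\tilde J_u$ extends to a homeomorphism of the closures, preserving the marked points and quantum length.

Points on the crosscut contribute to $\mathcal G_u$ the pairs $(\eta(t),\zeta(t))$ with $t\in[q_{u-},q_u]$. Points on the real side of $J_u$ are right particles, and each is sent to a particle of the same height, hence to its match. By (M), every pair in $\mathcal G_u$ whose first coordinate lies in $\eta\cap\mathbb H$ therefore has the form $(\eta(t),\zeta(t))$.

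By (S1), $\eta\cup\mathbb R\cup\{\infty\}$ is a locally connected continuum in the sphere. So only finitely many bubbles have spherical diameter above any given positive number [Wh, Ch. VI]. The same holds in the second copy. Each $\mathcal G_u$ contains $(\eta(q_u),\zeta(q_u))$. Hence
$$\{(\eta(t),\zeta(t)):t\in[0,\infty]\}\ \cup\ \bigcup_u\mathcal G_u$$
is compact in the product of two spheres. Over $\mathbb H$ this set is the graph of $\Phi$. This proves assumption 2.

**Connected fibres.** We first prove the following.

*Claim.* Let $z\in\mathbb H$, and let $t_0<t$ be consecutive visits of $\eta$ to $z$. Then there is $s<t$ with $\eta(s)=z$ and $\zeta(s)=\zeta(t)$.

If $(t_0,t)$ contains a zero of $X$, it contains a time $t_1=q_v$ with $v$ rational. Otherwise (S2) forces $(t_0,t)$ to be a whole excursion interval, and we take $t_1=t_0$. By (K2) or (S2), the chain restarted at $t_1$ is generated on $[t_1,t]$ by a continuous curve $\eta^1$, with $f_{t_1}\circ\eta^1=\eta$. The same holds in the second copy on $[\psi(t_1),\psi(t)]$.

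The point $a=\eta^1(t)$ is real, because $z\notin H_{t_1}$. It is nonzero: in the first case because $\eta(t_1)\ne z$, and in the second by (S2). Suppose $a>0$; the other sign is symmetric. Let $x$ be the particle with $x(t_1)-W_{t_1}=a$. Its position is $z$.

For a chain generated by a curve, the particle at $a'>0$ dies when the curve first hits $[a',\infty)$. The curve $\eta^1$ first hits $a$ at time $t$. It cannot have hit $(a,\infty)$ earlier, since that would have cut off a neighbourhood of $a$ from $\infty$. Thus $x$ dies at time $t$, while all particles beyond it survive time $t$.

The match $\tilde x$ has the same property at time $\psi(t)$. So at that time the restarted curve in the second copy is exactly at the starting point of $\tilde x$. In other words, $\zeta(t)$ is the position of $\tilde x$. Since $z\notin\mathbb R$, the particle $x$ was born at some $s<t_1$. Now (M) proves the claim.

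The set $\mathcal T=\eta^{-1}(z)$ is compact. Suppose that $\zeta(\mathcal T)$ is disconnected. Then $\mathcal T=\mathcal T_1\sqcup\mathcal T_2$, where both parts are compact and nonempty, their $\zeta$-images are disjoint, and $\min\mathcal T\in\mathcal T_1$. Put $t=\min\mathcal T_2$. By compactness of $\mathcal T_1$, there is a last visit before $t$. The claim gives $s\in\mathcal T_1$ with $\zeta(s)=\zeta(t)$, a contradiction. This proves assumption 1.

### 5.3 Conclusion

Variation does not depend on the parametrization. So by Theorem 3, both $\eta$ and $\zeta$ have locally finite $p$-variation with $p<2$. By transience, Lemma 4.1 applies on every bounded open subset of $\mathbb H$. Thus $\varphi$ extends holomorphically to $\mathbb H$, and by symmetry so does $\varphi^{-1}$.

Both extensions take values in $\mathbb H$, by the open mapping theorem. They are mutually inverse on a dense set, so $\varphi$ is a Möbius map. The description of $\mathcal G_u$ gives $\varphi\circ\eta=\zeta$ on excursion intervals, and hence everywhere. So $\varphi$ fixes $0$ and $\infty$, and it is a dilation.

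It remains to extend (11) across $\eta$. Pass to the strip $\mathbb R\times(0,\pi)$, where $\varphi$ is a translation. Let $\chi_n$ be the indicator of the $2/n$-neighbourhood of $\eta$, mollified at scale $1/n$. Define $\tilde\chi_n$ in the same way, so that $\tilde\chi_n\circ\varphi=\chi_n$. Then (11) gives
$$(1-\chi_n)h=\big((1-\tilde\chi_n)\tilde h\big)\circ\varphi .$$

Since $\eta$ has zero area, $\chi_n\to0$ boundedly and almost everywhere. The field $h$ is independent of $\eta$, and it is a continuous function plus a Gaussian field with locally integrable covariance. The $H^{-2}$ norm has a bounded kernel. So dominated convergence gives $\chi_nh\to0$ in probability in $H^{-2}_{\rm loc}$. Likewise $\tilde\chi_n\tilde h\to0$.

Passing to an almost surely convergent subsequence yields $h=\tilde h\circ\varphi$. Both fields are in the circle average embedding, so $\varphi$ is the identity. Both curves are parametrized by capacity, so $(h,\eta)=(\tilde h,\tilde\eta)$. ∎

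## 6. Proof of Theorem 2

Write $\langle F\rangle=\mathbb E[F]/\mathbb E[\ell_0^\alpha]$. By (K1), (K3) and our choice of time unit, the Lévy measure $\Pi$ of $(L,-R)$ is given by
$$\int F\,d\Pi=\frac1{\Gamma(-\alpha)}\int_0^\infty\langle F(t\ell_0,tr_0)\rangle\,t^{-1-\alpha}dt. \tag{12}$$

**Part (a).** The process has mean zero, so its Laplace exponent is
$$\int\big(e^{-\lambda\ell-\mu r}-1+\lambda\ell+\mu r\big)\,d\Pi=\langle(\lambda\ell_0+\mu r_0)^\alpha\rangle .$$
By (RZ) and (3), this is a constant multiple of $\Psi$. As $\mu\downarrow0$, both expressions tend to $\lambda^\alpha$, by the asymptotics of $S$. So the constant is $1$.

**Part (c).** Put $A=b(1+\alpha)/2\in(0,Q/2)$ and $y=x/(2\pi b)$. Part (a) says that for real $x$,
$$\big\langle(e^{x/2}\ell_0+e^{-x/2}r_0)^\alpha\big\rangle=S\big(A+\tfrac1{2b}+iy\big)\,S\big(A+\tfrac1{2b}-iy\big).$$
Both sides are holomorphic for $|\operatorname{Im}x|<\pi$ and continuous up to the boundary. On the left, the base stays in the closed right half-plane. On the right, the arguments have real part at least $A>0$.

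Replace $x$ by $x+i\pi$, and write $D_x=e^{x/2}\ell_0-e^{-x/2}r_0$. The left side becomes
$$e^{i\pi\alpha/2}\langle(D_x)_+^\alpha\rangle+e^{-i\pi\alpha/2}\langle(D_x)_-^\alpha\rangle .$$
By (3), the right side becomes
$$S(A+iy)\,S(A+\tfrac1b-iy)=|S(A+iy)|^2\big(e^{i\pi\alpha/2+\pi y/b}+e^{-i\pi\alpha/2-\pi y/b}\big).$$
The numbers $e^{\pm i\pi\alpha/2}$ are linearly independent over $\mathbb R$. Therefore
$$\langle(D_x)_\pm^\alpha\rangle=e^{\pm2x/\kappa}\,|S(A+iy)|^2. \tag{13}$$
With $x=\log(\lambda/\mu)$, (12) and (13) give
$$\frac{\Pi(\lambda\ell-\mu r>1)}{\Pi(\lambda\ell-\mu r<-1)}=(\lambda/\mu)^{4/\kappa}.$$
So the law of $(L,R)$ determines $\kappa$. The index $\alpha$ then determines $\rho$.

For a uniform split, direct integration gives the ratio $(\lambda/\mu)^{1+\alpha}$. This forces $1+\alpha=4/\kappa$, that is, $\rho=\kappa-4$. The converse is checked at the end of the proof.

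**Part (b).** For $a\in(\alpha,4/\kappa)$, multiply the $+$ case of (13) by $e^{-(a-\alpha/2)x}$ and integrate over $x\in\mathbb R$. On the left, Tonelli's theorem and Euler's beta integral give
$$M(a)\,\frac{\Gamma(\alpha+1)\Gamma(a-\alpha)}{\Gamma(a+1)},\qquad\text{where } M(a)=\langle\ell_0^a\,r_0^{\alpha-a}\rangle .$$
On the right, apply (4) with $\omega=\frac1{2b}-ba+\frac{b\alpha}2$. This gives a constant times $S(1/b-ba)\,S(b(a-\alpha))$.

By (3) and Euler's reflection formula,
$$\Gamma(1+a)\,S(1/b-ba)=G(a),\qquad\frac{S(bs)}{\Gamma(s)}=\frac{G(-s)}{2\pi}.$$
So $M(a)$ is finite and proportional to $G(a)G(\alpha-a)$ on $(\alpha,4/\kappa)$.

Both functions are holomorphic on $0<\operatorname{Re}a<4/\kappa$. For $M$ this follows because $M(0)$ is also finite. For $G$, the poles of $\Gamma(1+a)$ are cancelled by those of $S(b+ba)$, so $G$ is holomorphic on $\operatorname{Re}a<4/\kappa$. Since $M(\alpha)=1$,
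$$M(a)=\frac{G(a)G(\alpha-a)}{G(0)G(\alpha)}. \tag{14}$$

In the coordinates $(\ell,\xi)$ with $\xi=\log(r/\ell)$, (12) reads
$$\Pi=\Gamma(-\alpha)^{-1}\ell^{-1-\alpha}d\ell\otimes P(d\xi).$$
Here $P$ is the law of $\log(r_0/\ell_0)$ weighted by $\ell_0^\alpha/\mathbb E\ell_0^\alpha$. The finite measure $e^{\alpha\xi/2}P(d\xi)$ has Fourier transform
$$M(\tfrac\alpha2-ik)=\frac{|G(\frac\alpha2+ik)|^2}{G(0)G(\alpha)} .$$
By Stirling's formula and the asymptotics of $S$, this is $O\big(|k|^{1+\alpha}e^{-\pi\kappa(1+\alpha)|k|/4}\big)$. Fourier inversion gives (b).

Finally, suppose $\rho=\kappa-4$. Then $b(2+\alpha)=Q$, so the double sine factors in (14) cancel by (3). The density reduces to
$$\frac{1+\alpha}{\Gamma(-\alpha)}\,(\ell+r)^{-2-\alpha}.$$
This is the uniform splitting found in [KM], and it completes the proof of (c). ∎
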